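\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Logarithmic Potentials and Radial Stretch Mappings on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be the logarithmic potential of a small signed measure on the Heisenberg group, possibly precomposed with a quasiconformal mapping. Austin proved, using quasiconformal flows, that $e^{2\Lambda}$ is comparable to a quasiconformal Jacobian. We give a short proof that uses no flows. The measure is assembled one point mass at a time, each point mass contributes one explicit radial stretch, and we keep track of distances in place of derivatives. The argument requires smallness only of the positive part of the measure, and when there is no precomposition it reaches the sharp threshold.
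\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Key words and phrases: Heisenberg group, quasiconformal Jacobian problem, logarithmic potential, radial stretch, quasisymmetry.}}

\section{Introduction}

This paper gives an elementary proof of the main theorem of Austin \cite{Austin} on the Jacobians of quasiconformal mappings of the Heisenberg group $\mH$. We write $d$ for the Kor\'anyi metric on $\mH$, $B(p,r)$ for its open balls, and $|\cdot|$ for Lebesgue measure. These are recalled in Section \ref{sec:not}.

For a homeomorphism $f:\mH\to\mH$, put
\[
H_f(p)=\limsup_{r\to0}\frac{\sup_{d(p,q)\le r}d(f(p),f(q))}{\inf_{d(p,q)\ge r}d(f(p),f(q))},
\qquad
J_f(p)=\limsup_{r\to0}\frac{|fB(p,r)|}{|B(p,r)|}.
\]
We call $f$ quasiconformal if $H_f$ is bounded, and write $f\in\cQ(K)$ if moreover $H_f\le K$ almost everywhere. The quasiconformal Jacobian problem, which originates with David and Semmes \cite{DS} in $\mR^n$, is to decide which weights are comparable to $J_f$ for some quasiconformal $f$.

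\subsection{Statement of Main Result}

A finite signed Borel measure $\mu=\mu_+-\mu_-$ on $\mH$ is admissible if $\int\log^+d(0,q)\dd|\mu|(q)<\infty$. Its logarithmic potential is
\[
\Lambda_\mu(p)=-\int\log d(p,q)\dd\mu(q).
\]
Let $\cM(M)$ be the set of admissible measures with total variation $\|\mu\|\le M$. The theorem to be proved is Theorem 1.1 of \cite{Austin}.

\begin{thm}[Austin]\label{thm:main}
For each $K\ge1$ there are $\epsilon>0$ and $C,K'\ge1$ with the following property. Whenever $\mu\in\cM(\epsilon)$ and $g\in\cQ(K)$, some $f\in\cQ(K')$ satisfies
\begin{equation}\label{eq:jac}
C^{-1}e^{2\Lambda_\mu\circ g}\le J_f\le Ce^{2\Lambda_\mu\circ g}\quad\text{almost everywhere.}
\end{equation}
\end{thm}

The dilatation of $g$ enters our proof only through constants $0<\alpha\le1\le H$ for which
\begin{equation}\label{eq:qs}
\frac{d(c,p)}{d(c,p')}\ge\frac{T^\alpha}{H}
\quad\text{whenever } p,p'\ne c \text{ and } T:=\frac{d(g(c),g(p))}{d(g(c),g(p'))}\ge1.
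\end{equation}
These can be chosen to depend only on $K$ (Lemma \ref{lem:qc}). Theorem \ref{thm:main} is therefore the case $\epsilon=m=M=\alpha$ of the next statement.

\begin{thm}\label{thm:sharp}
Let $g$ be a quasiconformal mapping satisfying \eqref{eq:qs}, let $0\le m<2\alpha$, and let $M<\infty$. If $\mu\in\cM(M)$ and $\mu_+(\mH)\le m$, then some $f\in\cQ(K')$ satisfies \eqref{eq:jac}. The constants $C$ and $K'$ depend only on $\alpha$, $H$, $m$, and $M$.
\end{thm}

When $g$ is the identity we may take $\alpha=H=1$, so every admissible measure with $\mu_+(\mH)<2$ is allowed. The number $2$ is sharp, since for $\mu=2\delta_0$ the weight $d(0,p)^{-4}$ is not locally integrable. This threshold was conjectured in \cite[Section 1.3]{Austin}, there as a bound on the net mass $\mu(\mH)$. The example $2\delta_0-\delta_q$, $q\neq 0$, shows that a bound on the net mass is not enough.

The Euclidean model for Theorem \ref{thm:main} is due to Bonk, Heinonen, and Saksman \cite{BHS}. Both \cite{BHS} and \cite{Austin} obtain $f$ by composing many nearly conformal mappings, each adapted to the composition of its predecessors. We keep that idea. In those papers the factors are short-time flows of vector fields built from the whole (smoothed) measure, whereas each of our factors treats one point mass and is given by a formula. The formula is a variable-exponent version of the radial stretch of Balogh, F\"assler, and Platis \cite{BFP}.

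\subsection{Outline}

We construct a mapping with
\begin{equation}\label{eq:goal}
\frac{d(f(p),f(p'))}{d(p,p')}\simeq\exp\left(-\frac12\int\log\big[d(g(p),q)+d(g(p),g(p'))\big]\dd\mu(q)\right)
\end{equation}
for all $p\ne p'$. Quasiconformality can be read off from this estimate, and \eqref{eq:jac} follows on letting $p'\to p$. The integrand is continuous in $q$, so the estimate survives approximation of $\mu$ by finite sums of point masses.

Suppose that $f$ satisfies \eqref{eq:goal} and that we wish to add a small mass $a$ at $q=g(c)$. We must multiply distances near $f(p)$ by about $d(g(p),q)^{-a/2}$. Up to a bounded factor, $d(g(p),q)$ is a function of $d(f(p),f(c))$, so a radial stretch centered at $f(c)$ will do this. The bounded factor gets raised to the power $a/2$. Hence the accumulated error is controlled by the total variation of the measure, however many point masses there are.

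Sections \ref{sec:not} and \ref{sec:qc} record the standard facts that we quote, and Section \ref{sec:pot} contains a lemma on potentials. The stretch is constructed in Section \ref{sec:stretch} and iterated in Section \ref{sec:ic}. No result proved in \cite{Austin} or \cite{BHS} is used. We have no need of flows, a variational equation for the Jacobian, the reverse H\"older inequality, or weak convergence of Jacobians. The only mappings we differentiate are the explicit stretches.

\subsection{Geometric Applications}

Let $g_0$ be the standard sub-Riemannian metric on $\mH$. The two-point estimate also gives, in a few lines, the bi-Lipschitz theorem \cite[Theorem 1.3]{Austin} in the larger range of Theorem \ref{thm:sharp}. The proof is in Section \ref{sec:w}.

\begin{thm}\label{thm:geom}
Let $g$ and $\mu$ be as in Theorem \ref{thm:sharp}. Suppose the integral defining $\Lambda_\mu$ converges absolutely at every point and $\Lambda_\mu$ is continuous. Then $(\mH,e^{\Lambda_\mu\circ g}g_0)$ and $(\mH,g_0)$ are bi-Lipschitz equivalent, with constant depending only on $\alpha$, $H$, $m$, and $M$.
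\end{thm}

For surfaces, the sharp result of this kind is due to Bonk and Lang \cite{BL}, whose use of polyhedral approximation is analogous to our use of point masses. For normal metrics on $\mR^4$, Wang \cite{Wang} removed the smallness hypothesis of \cite{BHS} by composing a radial stretch with mappings obtained from the flow method. On $\mH$, Wang and Yang \cite{WY1,WY2} proved $A_1$ and strong $A_\infty$ properties of related weights.

\section{Background and Notation}\label{sec:not}

\subsection{The Heisenberg Group}

We take $\mH=\mC\times\mR$ with product $(z,t)(z',t')=(z+z',t+t'+2\Im(z\overline{z'}))$. The Kor\'anyi gauge and metric are
\[
\|(z,t)\|=(|z|^4+t^2)^{1/4},\qquad d(p,q)=\|q^{-1}p\|,
\]
and $|B(p,r)|=|B(0,1)|\,r^4$. The set $\{z=0\}$ is called the axis.

A $C^1$ curve $s\mapsto(z(s),t(s))$ is horizontal if $\dot t+2\Im(\bar z\dot z)=0$, and its speed (with respect to $g_0$) is then $|\dot z|$. The Carnot--Carath\'eodory distance $\rho(p,p')$ is the infimum of the lengths of piecewise horizontal curves from $p$ to $p'$. Both $d$ and $\rho$ are left-invariant metrics inducing the usual topology, and their ratio lies between two positive absolute constants. Any two distinct points $p,p'$ are joined by a smooth horizontal curve of unit speed and length $\rho(p,p')$, which we call a geodesic. For all of this see \cite{CDPT}.

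\subsection{Notation}

The unit point mass at $q$ is $\delta_q$, and $s^+=\max\{s,0\}$. The letter $C$ denotes a positive constant that may change from one appearance to the next, $O(X)$ is a quantity of absolute value at most $CX$, and $X\simeq Y$ means $C^{-1}Y\le X\le CY$. The permitted dependencies of $C$ are specified at the start of Sections \ref{sec:stretch} and \ref{sec:ic}.

\section{Quasiconformal Mappings of $\mH$}\label{sec:qc}

We need only two facts from the general theory.

\begin{lem}\label{lem:qc}
Let $g\in\cQ(K)$. Then
\begin{enumerate}
\item[(i)] $g$ satisfies \eqref{eq:qs} with $\alpha$ and $H$ depending only on $K$;
\item[(ii)] $|g^{-1}(N)|=0$ whenever $|N|=0$.
\end{enumerate}
\end{lem}

\noindent\textbf{Notes to Section \ref{sec:qc}.}
A homeomorphism $h$ of $\mH$ is $\eta$-quasisymmetric, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\[
\frac{d(h(x),h(y'))}{d(h(x),h(y))}\le\eta\left(\frac{d(x,y')}{d(x,y)}\right)\quad\text{for all } x,y,y' \text{ with } y\ne x.
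\]
If $g\in\cQ(K)$ then $g^{-1}\in\cQ(K)$. Every member of $\cQ(K)$ preserves null sets and is $\eta$-quasisymmetric with $\eta$ depending only on $K$. These results are in \cite{KR,HK} and are collected in \cite[Section 2.3]{AFW}. Since $\mH$ is connected, one may take $\eta(s)=H\max\{s^\alpha,s^{1/\alpha}\}$ with $H$ and $\alpha\in(0,1]$ depending only on $K$ \cite[Theorem 11.3]{Heinonen}. For $h=g^{-1}$ and $s=1/T\le1$, this is \eqref{eq:qs}. Part (ii) is used only to know that $\Lambda_\mu\circ g$ is given by an absolutely convergent integral almost everywhere.

\section{A Lemma About Logarithmic Potentials}\label{sec:pot}

For admissible $\mu$, $x\in\mH$, and $r>0$, the integral
\[
\Lambda_\mu(x,r):=-\int\log\big(d(x,q)+r\big)\dd\mu(q)
\]
converges absolutely. It is linear in $\mu$.

\begin{lem}\label{lem:pot}
Let $\mu$ be admissible.
\begin{enumerate}
\item[(i)] If $r>0$ and $T\ge1$, then
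\[
-\mu_+(\mH)\log T\le\Lambda_\mu(x,Tr)-\Lambda_\mu(x,r)\le\mu_-(\mH)\log T.
\]
\item[(ii)] The integral defining $\Lambda_\mu(x)$ converges absolutely for almost every $x$. Wherever it does, $\Lambda_\mu(x,r)\to\Lambda_\mu(x)$ as $r\to0$.
\item[(iii)] There are finitely supported signed measures $\mu_n$ with $(\mu_n)_\pm(\mH)\le\mu_\pm(\mH)$ such that $\Lambda_{\mu_n}(x,r)\to\Lambda_\mu(x,r)$ for every $x\in\mH$ and $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), integrate $0\le\log\frac{d(x,q)+Tr}{d(x,q)+r}\le\log T$ against $\mu_+$ and $\mu_-$.

For (ii), admissibility gives $\int\log^+d(x,q)\dd|\mu|(q)<\infty$ for every $x$. The integral $\int\log^+(1/d(x,q))\dd x$ is finite and independent of $q$, so by Tonelli's theorem $\int\log^+(1/d(x,q))\dd|\mu|(q)<\infty$ for almost every $x$. The limit follows by dominated convergence, as $|\log(d(x,q)+r)|\le|\log d(x,q)|+\log2$ for $r\le1$.

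For (iii), choose a Borel map $\pi_n:\mH\to\mH$ with finitely many values such that $d(\pi_n(q),q)\le1/n$ on $B(0,n)$ and $\pi_n=0$ elsewhere. Let $\mu_n$ be the push-forward of $\mu$ by $\pi_n$. The mass bounds are clear. Since $\pi_n(q)\to q$ and
\[
\log r\le\log\big(d(x,\pi_n(q))+r\big)\le\log(\|x\|+\|q\|+1+r),
\]
dominated convergence applies again.
\end{proof}

\section{Radial Stretch Mappings with Prescribed Profile}\label{sec:stretch}

All constants in this section are absolute. Our goal is the following statement.

\begin{pro}\label{pro:stretch}
Let $u\in C^\infty(\mR)$ satisfy $|u'|,|u''|\le\tau\le1/8$. There is a homeomorphism $F:\mH\to\mH$ such that, for all $p\ne p'$,
\[
\log\frac{\rho(F(p),F(p'))}{\rho(p,p')}=u\big(\log\max\{\|p\|,\|p'\|\}\big)+O(\tau).
\]
\end{pro}

Off the axis we use a version of the logarithmic coordinates of \cite{BFP},
\[
z=e^\xi\sqrt{\cos\psi}\;e^{i(\omega+\psi/2)},\qquad t=-e^{2\xi}\sin\psi,
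\]
where $\xi\in\mR$, $|\psi|<\pi/2$, and $\omega\in\mR/2\pi\mZ$. Here $|z|^2-it=e^{2\xi+i\psi}$, so $\xi=\log\|(z,t)\|$. Along a $C^1$ curve,
\[
\dot t=-e^{2\xi}(2\dot\xi\sin\psi+\dot\psi\cos\psi),\qquad
2\Im(\bar z\dot z)=e^{2\xi}(2\dot\omega+\dot\psi)\cos\psi.
\]
The curve is therefore horizontal exactly when
\begin{equation}\label{eq:hor}
\dot\omega=\dot\xi\tan\psi.
\end{equation}
In that case
\[
\dot z/z=\dot\xi-\tfrac12\dot\psi\tan\psi+i(\dot\omega+\tfrac12\dot\psi)=(1+i\tan\psi)(\dot\xi+\tfrac i2\dot\psi),
\]
so that its speed is
\begin{equation}\label{eq:speed}
|\dot z|=\frac{e^\xi}{\sqrt{\cos\psi}}\,\big|\dot\xi+\tfrac i2\dot\psi\big|.
\end{equation}

Let $u$ be smooth, with $1+u'$ bounded between two positive constants. Define $F_u:(\xi,\psi,\omega)\mapsto(\xi_*,\psi_*,\omega_*)$ by
\begin{equation}\label{eq:F}
\xi_*=\xi+u(\xi),\qquad\tan\psi_*=\frac{\tan\psi}{1+u'(\xi)},\qquad\omega_*=\omega.
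\end{equation}
For linear $u$ this is the stretch of \cite{BFP}. In general it is an instance of the known lifting of area-preserving mappings of the hyperbolic plane to contact mappings (see \cite{Platis}), but we check what we need directly.

Since $\psi_*\to\pm\pi/2$ as $\psi\to\pm\pi/2$, and $\xi_*\to-\infty$ as $\xi\to-\infty$, the mapping extends continuously to the axis by $F_u(0,\pm e^{2\xi})=(0,\pm e^{2\xi_*})$ and $F_u(0)=0$. Define $v$ by $v(\xi+u(\xi))=-u(\xi)$. Then
\begin{equation}\label{eq:v}
1+v'(\xi_*)=\frac1{1+u'(\xi)},\qquad v''(\xi_*)=-\frac{u''(\xi)}{(1+u'(\xi))^3},
\end{equation}
and \eqref{eq:F} shows that $F_v$ is the inverse of $F_u$. Thus $F_u$ is a homeomorphism of $\mH$.

\begin{lem}\label{lem:speed}
Suppose $|u'|,|u''|\le\tau\le1/4$. If $\gamma$ is a horizontal curve that avoids the axis, then $F_u\circ\gamma$ is horizontal, and its speed is at most $e^{u(\log\|\gamma\|)+C\tau}$ times that of $\gamma$.
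\end{lem}

\begin{proof}
Put $k=1+u'(\xi)$ and $N=k^2\cos^2\psi+\sin^2\psi$. Both are $1+O(\tau)$ and at least $1/2$. As $\psi_*=\arg(k\cos\psi+i\sin\psi)$, we have
\[
\dot\xi_*=k\dot\xi,\qquad\cos\psi_*=\frac{k\cos\psi}{\sqrt N},\qquad
\dot\psi_*=\frac{k\dot\psi-u''(\xi)\,\dot\xi\sin\psi\cos\psi}{N}.
\]
In particular $\dot\xi_*\tan\psi_*=\dot\xi\tan\psi$, so \eqref{eq:hor} is preserved. Also
\[
\frac{\cos\psi}{\cos\psi_*}\le1+C\tau,\qquad
\big|\dot\xi_*+\tfrac i2\dot\psi_*\big|\le(1+C\tau)\big|\dot\xi+\tfrac i2\dot\psi\big|.
\]
The bound on the speed now follows from \eqref{eq:speed} and $e^{\xi_*}=e^{u(\xi)}e^\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:stretch}]
Take $F=F_u$ and assume by symmetry that $\|p\|\ge\|p'\|$. We first prove the upper bound, using only $\tau\le1/4$.

Let $b=\rho(p,p')$ and let $\gamma:[0,b]\to\mH$ be a geodesic from $p$ to $p'$. Its $z$-component has $|\dot z|=1$, hence isolated zeros, so $\gamma$ meets the axis only finitely often. Put $W(s)=\big|\log(\|\gamma(s)\|/\|p\|)\big|$, so that $u(\log\|\gamma(s)\|)\le u(\log\|p\|)+\tau W(s)$. Lemma \ref{lem:speed} and the continuity of $F$ give
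\begin{equation}\label{eq:len}
\frac{\rho(F(p),F(p'))}{\rho(p,p')}\le e^{u(\log\|p\|)+C\tau}\,\frac1b\int_0^be^{\tau W(s)}\dd s.
\end{equation}
Let $R=\rho(0,p)$, and note that $b\le CR$. Since $\rho(p,\gamma(s))=s$, the triangle inequality gives
\[
|R-s|\le\rho(0,\gamma(s))\le R+s\le CR,
\]
and therefore $e^{W(s)}\le C|1-s/R|^{-1}$. The mean of $|1-x|^{-1/2}$ over any interval $[0,y]$ is at most $4$. By Jensen's inequality,
\[
\frac1b\int_0^be^{\tau W}\le\left(\frac1b\int_0^be^{W/2}\right)^{2\tau}\le C^{2\tau}.
\]
With \eqref{eq:len}, this is the upper bound.

If $\tau\le1/8$, then \eqref{eq:v} gives $|v'|,|v''|\le2\tau\le1/4$. Apply the upper bound to $F_v=F^{-1}$ and the points $F(p)$, $F(p')$. Since $\|F(p)\|\ge\|F(p')\|$ and $v(\log\|F(p)\|)=-u(\log\|p\|)$, the result is the lower bound for $F$.
\end{proof}

\section{Iteration and Convergence}\label{sec:ic}

Fix $g$, $\alpha$, $H$, $m$, and $M$ as in Theorem \ref{thm:sharp}. Unless stated otherwise, constants now depend only on $\alpha$, $H$, $m$, and $M$. Write
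\[
\sigma(p,p')=d(g(p),g(p')),\qquad\kappa=\alpha-\frac m2>0,
\]
and let $\cM'$ be the set of $\mu\in\cM(M)$ with $\mu_+(\mH)\le m$.

\subsection{Reduction of the Main Theorem}

We state \eqref{eq:goal} in terms of $\rho$, the metric in which Proposition \ref{pro:stretch} has a small error.

\begin{defn}
A mapping $f:\mH\to\mH$ \emph{fits} an admissible measure $\mu$ with error $E\ge0$ if it is injective and, for all $p\ne p'$,
\begin{equation}\label{eq:fit}
\left|\log\frac{\rho(f(p),f(p'))}{\rho(p,p')}-\frac12\Lambda_\mu\big(g(p),\sigma(p,p')\big)\right|\le E.
\end{equation}
\end{defn}

This property is unaffected by postcomposing $f$ with a left translation.

\begin{pro}\label{pro:fit}
There is $E_0=E_0(\alpha,H,m,M)$ such that every $\mu\in\cM'$ is fitted by some mapping with error $E_0$.
\end{pro}

The next lemma is used both to prove this proposition and to deduce the theorem from it. Its constant $C$ does not depend on $E$.

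\begin{lem}\label{lem:growth}
Suppose $f$ fits $\mu\in\cM'$ with error $E$. If $p,p'\ne c$ and $T=\sigma(c,p)/\sigma(c,p')\ge1$, then
\begin{align}
\log\frac{d(f(c),f(p))}{d(f(c),f(p'))}&\ge\kappa\log T-2E-C,\label{eq:low}\\
\log\frac{d(f(c),f(p))}{d(f(c),f(p'))}&\le\log\frac{d(c,p)}{d(c,p')}+\frac M2\log T+2E+C.\label{eq:up}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{eq:fit} to the pairs $(c,p)$ and $(c,p')$, and use $d\simeq\rho$. The common left-hand side differs by at most $2E+C$ from
\[
\log\frac{d(c,p)}{d(c,p')}+\frac12\Big[\Lambda_\mu\big(g(c),\sigma(c,p)\big)-\Lambda_\mu\big(g(c),\sigma(c,p')\big)\Big].
\]
The first term is at least $\alpha\log T-\log H$ by \eqref{eq:qs}. The bracket lies between $-m\log T$ and $M\log T$ by Lemma \ref{lem:pot}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, given Proposition \ref{pro:fit}]
Let $f$ fit $\mu$ with error $E_0$.

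\emph{The mapping is a homeomorphism.} Fix $c$ and any $p_0\ne c$. Comparing $p$ with $p_0$ in \eqref{eq:low}, we find $A>0$, independent of $p$, such that
\begin{align*}
d(f(c),f(p))&\le A\,\sigma(c,p)^\kappa&&\text{if }\sigma(c,p)\le\sigma(c,p_0),\\
d(f(c),f(p))&\ge A^{-1}\sigma(c,p)^\kappa&&\text{if }\sigma(c,p)\ge\sigma(c,p_0).
\end{align*}
As $g$ is a homeomorphism of $\mH$, it follows that $f$ is continuous and proper, hence closed. Being injective, it is also open, by invariance of domain. So $f$ is a homeomorphism onto $\mH$.

\emph{The dilatation.} Suppose $0<d(c,p)\le d(c,p')$ and let $T=\sigma(c,p)/\sigma(c,p')$. We claim that $d(f(c),f(p))\le K'd(f(c),f(p'))$ for a constant $K'$. If $T\le1$, this follows from \eqref{eq:low} with $p$ and $p'$ exchanged. If $T\ge1$, then \eqref{eq:qs} forces $T^\alpha\le H$, and it follows from \eqref{eq:up}. Hence $H_f\le K'$ everywhere.

\emph{The Jacobian.} By Lemmas \ref{lem:pot}(ii) and \ref{lem:qc}(ii), for almost every $p$ the quantity $\Lambda_\mu(g(p),r)$ has the finite limit $\Lambda_\mu(g(p))$ as $r\to0$. Fix such a $p$ and put $w=e^{\Lambda_\mu(g(p))/2}$. By \eqref{eq:fit},
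\[
C^{-1}w\,d(p,p')\le d(f(p),f(p'))\le Cw\,d(p,p')
\]
for all $p'$ near $p$. Since $f$ is a homeomorphism, for all small $r$ we have
\[
B(f(p),C^{-1}wr)\subset fB(p,r)\subset B(f(p),Cwr).
\]
Thus $C^{-4}w^4\le J_f(p)\le C^4w^4$, which is \eqref{eq:jac}.
\end{proof}

\subsection{Finite Sums of Point Masses}

\begin{lem}\label{lem:step}
There are positive constants $a_0$ and $C_0$ with the following property. Suppose a homeomorphism $f$ of $\mH$ fits $\mu\in\cM'$ with error $E$. If $q\in\mH$ and $|a|\le a_0$, then some homeomorphism of $\mH$ fits $\mu+a\delta_q$ with error $E+C_0|a|(1+E)$.
\end{lem}

\begin{proof}
Let $c=g^{-1}(q)$. After a left translation, we may assume $f(c)=0$. For $p\ne c$ put
\[
U(p)=\log d(g(p),q)=\log\sigma(c,p),\qquad V(p)=\log\|f(p)\|.
\]
We first show that $U$ is close to a smooth function of $V$. For all $p,p'\ne c$,
\[
U(p)\le U(p')+\kappa^{-1}\big(V(p)-V(p')\big)^++C(1+E).
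\]
Indeed, this is trivial if $U(p)<U(p')$, and otherwise it follows from \eqref{eq:low}. As in McShane's extension of Lipschitz functions \cite{McShane}, define
\[
\ell_0(s)=\inf_{p'\ne c}\Big[U(p')+\kappa^{-1}\big(s-V(p')\big)^+\Big].
\]
The preceding inequality and the choice $p'=p$ give
\[
U(p)-C(1+E)\le\ell_0(V(p))\le U(p).
\]
So $\ell_0$ is an infimum of non-decreasing $\kappa^{-1}$-Lipschitz functions and is finite at some point. It is therefore finite everywhere, non-decreasing, and $\kappa^{-1}$-Lipschitz. Convolving it with a fixed smooth probability density supported in $[-1,1]$, we obtain a smooth non-decreasing function $\ell$ with
\begin{equation}\label{eq:ell}
|\ell'|,|\ell''|\le C,\qquad\ell\circ V=U+O(1+E).
\end{equation}

Let $u=-\frac a2\ell$, so that $|u'|,|u''|\le C|a|$. Choose $a_0$ so that this bound is at most $1/8$. This choice does not depend on $E$. Let $F$ be the homeomorphism given by Proposition \ref{pro:stretch}.

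Take $p\ne p'$ and set $U(c)=V(c)=-\infty$. By \eqref{eq:ell} and the monotonicity of $\ell$,
\[
\ell\big(\max\{V(p),V(p')\}\big)=\max\{U(p),U(p')\}+O(1+E).
\]
(If one of the two points is $c$, both maxima are attained at the other.) By the triangle inequality, $d(g(p),q)+\sigma(p,p')$ lies between one and three times $\max\{d(g(p),q),d(g(p'),q)\}$. Consequently,
\begin{align*}
\log\frac{\rho(F(f(p)),F(f(p')))}{\rho(f(p),f(p'))}
&=-\frac a2\,\ell\big(\max\{V(p),V(p')\}\big)+O(|a|)\\
&=-\frac a2\log\big(d(g(p),q)+\sigma(p,p')\big)+O\big(|a|(1+E)\big)\\
&=\frac12\Lambda_{a\delta_q}\big(g(p),\sigma(p,p')\big)+O\big(|a|(1+E)\big).
\end{align*}
Adding this to \eqref{eq:fit} shows that $F\circ f$ fits $\mu+a\delta_q$ with the stated error.
\end{proof}

\begin{cor}\label{cor:atomic}
Every finitely supported $\mu\in\cM'$ is fitted by a homeomorphism with error $E_0:=e^{C_0M}-1$.
\end{cor}

\begin{proof}
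Split each atom into equal parts, so that $\mu=\sum_{j=1}^na_j\delta_{q_j}$ with $|a_j|\le a_0$ and $\sum|a_j|=\|\mu\|$. Every partial sum belongs to $\cM'$. The identity fits the zero measure with error $0$. We add the terms one at a time by Lemma \ref{lem:step}, and the $j$-th step multiplies $1+E$ by $1+C_0|a_j|$. At the end,
\[
1+E=\prod_{j=1}^n(1+C_0|a_j|)\le e^{C_0M}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{pro:fit}]
Given $\mu\in\cM'$, let $\mu_n\in\cM'$ be as in Lemma \ref{lem:pot}(iii). By Corollary \ref{cor:atomic} there is $f_n$ fitting $\mu_n$ with error $E_0$, and we may assume $f_n(0)=0$. For each pair $p\ne p'$, the numbers $\Lambda_{\mu_n}(g(p),\sigma(p,p'))$ converge to $\Lambda_\mu(g(p),\sigma(p,p'))$. By \eqref{eq:fit}, the distances $\rho(f_n(p),f_n(p'))$ therefore stay in a compact subset of $(0,\infty)$. In particular, $(f_n(p))$ is bounded for each $p$. By Tychonoff's theorem, a subnet of $(f_n)$ converges pointwise to a mapping $f:\mH\to\mH$. This mapping is injective, and \eqref{eq:fit} passes to the limit for each pair of points. So $f$ fits $\mu$ with error $E_0$.
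\end{proof}

This proves Theorem \ref{thm:sharp}. Given $K$, take $\alpha$ and $H$ from Lemma \ref{lem:qc}(i) and put $\epsilon=m=M=\alpha$. Every $\mu\in\cM(\epsilon)$ then lies in $\cM'$, and all constants depend only on $K$. This proves Theorem \ref{thm:main}.

\section{Weighted Sub-Riemannian Metrics}\label{sec:w}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $w=e^{(\Lambda_\mu\circ g)/2}$. The distance $\rho_w$ associated to $e^{\Lambda_\mu\circ g}g_0$ is the infimum of $\int w\,|\dot z|\dd s$ over piecewise horizontal curves. Since $w$ is continuous and positive, $\rho_w$ is a length metric inducing the usual topology, and $\rho_w(p,p')/\rho(p,p')\to w(p)$ as $p'\to p$.

Let $f$ fit $\mu$ with error $E_0$. We have seen that $f$ is a homeomorphism. By hypothesis, the limit in Lemma \ref{lem:pot}(ii) holds at every point. So \eqref{eq:fit} gives, for every $p$,
\[
\limsup_{p'\to p}\left|\log\frac{\rho(f(p),f(p'))}{\rho_w(p,p')}\right|\le E_0.
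\]
Thus $f:(\mH,\rho_w)\to(\mH,\rho)$ and its inverse have pointwise Lipschitz constant at most $e^{E_0}$ everywhere. Both spaces are length spaces, so both mappings are $e^{E_0}$-Lipschitz.
\end{proof}

\end{document}
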